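\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\title{Large trees are odd graceful}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with $m$ edges is odd graceful if its vertices can be given distinct labels from $\{0,1,\dots,2m-1\}$ so that the differences along its edges are $1,3,\dots,2m-1$. In 1991, Gnanajothi conjectured that every tree is odd graceful. We prove her conjecture for all sufficiently large trees, with no restriction on their degrees or diameter.
\end{abstract}

\section{Introduction}

Graph labelling problems ask whether the vertices of a graph can be numbered so that the differences along its edges form a prescribed set. They were introduced in the 1960s by Rosa~\cite{Rosa}, who observed that the cyclic shifts of one suitably labelled graph decompose a complete graph. The subject has since grown very large (see~\cite{Gallian}), and several of its central problems concern trees. The best known is the graceful tree conjecture. It says that every tree with $m$ edges can be labelled with $0,1,\dots,m$ so that the differences are $1,\dots,m$.

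In this paper we study a bipartite counterpart of this problem. An \emph{odd graceful labelling} of a graph $G$ with $m$ edges is an injection $f:V(G)\to\{0,1,\dots,2m-1\}$ such that
\[
\{|f(u)-f(v)|:uv\in E(G)\}=\{1,3,\dots,2m-1\}.
\]
The shifts of such a labelling modulo $4m$ decompose $K_{2m,2m}$ into copies of $G$. These labellings were introduced in 1991 by Gnanajothi~\cite{Gnana}, who made the following conjecture.

\begin{conjecture}\label{conj}
Every tree has an odd graceful labelling.
\end{conjecture}

Conjecture~\ref{conj} is known for trees with an $\alpha$-labelling, and in particular for caterpillars. Barrientos~\cite{Bar} proved it for trees of diameter at most five, verified it for trees with at most twelve vertices, and showed that every forest of caterpillars is odd graceful. Further special families are listed in~\cite{Gallian}. The conjecture is not known to follow from the graceful tree conjecture. If we double a graceful labelling and subtract one on one side of the bipartition, then a difference $d$ becomes $2d-1$ or $2d+1$, and these values can collide.

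For related problems there are general results. Montgomery, Pokrovskiy and Sudakov~\cite{MPS} proved Ringel's conjecture for large trees by finding a labelling with distinct differences modulo $2m+1$, and Keevash and Staden~\cite{KS} gave another proof of Ringel's conjecture for large trees. Over the integers the large differences can be realised in very few ways, and results for broad classes of trees have mostly been approximate. Adamaszek, Allen, Grosu and Hladk\'y~\cite{AAGH} labelled trees of maximum degree $O(m/\log m)$ with distinct differences using $(1+o(1))m$ labels. Letzter, Pokrovskiy and Williams~\cite{LPW} showed that every tree has a labelling by $0,\dots,m$ with $(1-o(1))m$ distinct differences. Very recently, it was shown in~\cite{Leaf} that a tree is graceful if all but a tiny constant proportion of its vertices are leaves. None of these results gives an odd graceful labelling.

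Here, we prove Conjecture~\ref{conj} with at most finitely many exceptions.

\begin{theorem}\label{main}
There is some $m_0$ such that every tree with at least $m_0$ edges has an odd graceful labelling.
\end{theorem}

We divide trees into three cases of the kind used in~\cite{MPS}. From that paper we also take the device of attaching leaves by handing out the remaining differences in sorted order. In the first case we cut the tree into bounded pieces as in~\cite{LPW}, and place the two sides of each piece in complementary intervals as in~\cite{AAGH}. The second case builds on the labelling of caterpillar forests in~\cite{Bar}. Most of our work goes into using every difference exactly, and each case needs its own method for this.

\section{Proof outline}

Let $T$ be a tree with $m$ edges. A \emph{label} is an integer in $[0,2m-1]$, and a \emph{colour} is an odd label. An edge $uv$ with labelled ends has colour $|f(u)-f(v)|$. A partial labelling is \emph{rainbow} if it is injective and its edges have distinct odd colours. We seek a rainbow labelling of all of $T$.

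A \emph{support} is a vertex adjacent to a leaf. For constants $\lambda\ll\beta\ll1$, the tree $T$ falls into one of the following cases.
\begin{enumerate}[label=\Alph*]
\item $T$ has more than $\lambda m$ supports.
\item $T$ has at most $\lambda m$ supports and more than $\beta m$ non-leaves.
\item $T$ has at most $\beta m$ non-leaves.
\end{enumerate}

\subsection{The methods for the three cases}

In Case A, we use the largest colours on an explicit forest of stars, whose leaves are supports of $T$. We then label almost all of $T$ using a hypergraph matching, while keeping certain residue classes of labels free. Finally, we insert the missing colours one at a time by moving a few leaves into these classes. The supports in the star forest are what allow us to insert very large colours.

In Case B, most of $T$ consists of long bare paths and bunches of leaves. We fix the labels of the star centres and of alternate vertices on these paths. The paths and stars can then absorb any set of colours of the right size that splits into consecutive pairs. We label the small remainder of $T$ so that it uses only whole pairs.

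In Case C, we associate with each lattice walk a matching between colours and even labels. Each step of the walk gives a leaf to the vertex that represents its row or column. We lay the non-leaves along a staircase, and then adjust the walk so that every vertex gets the right number of leaves.

\subsection{Proof of Theorem~\ref{main}}

The following lemmas are proved in Sections~\ref{secA}, \ref{secB} and~\ref{secC} respectively.

\begin{lemma}[Case A]\label{lemA}
Let $1/m\ll\lambda$. Every $m$-edge tree with more than $\lambda m$ supports is odd graceful.
\end{lemma}

\begin{lemma}[Case B]\label{lemB}
Let $1/m\ll\lambda\ll\beta$. Every $m$-edge tree with at most $\lambda m$ supports and more than $\beta m$ non-leaves is odd graceful.
\end{lemma}

\begin{lemma}[Case C]\label{lemC}
Let $1/m\ll\beta\ll1$. Every $m$-edge tree with at most $\beta m$ non-leaves is odd graceful.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
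Choose $\beta$ for Lemma~\ref{lemC}, then $\lambda$ for Lemma~\ref{lemB}, and then $m_0$ large enough for all three lemmas. One of the lemmas applies to each tree with at least $m_0$ edges.
\end{proof}

\section{Preliminary results and observations}

\subsection{Notation}

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and choose the constants in a hierarchy from right to left. We write $x=a\pm b$ if $|x-a|\le b$. Constants in $O(\cdot)$ are absolute unless we say otherwise. The classes of the bipartition of $T$ are $X$ and $Y$. Vertices in $X$ receive even labels, and vertices in $Y$ receive odd labels.

For a rooted tree we fix a breadth-first order $\prec$. Thus, if $u\prec v$ are not the root, then the parent of $u$ equals or precedes the parent of $v$. A labelling is \emph{increasing} or \emph{decreasing} on a set if it is strictly so with respect to $\prec$.

\subsection{Structure of trees}

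We use the following observation to label small subforests with arbitrary degrees. A similar argument for sums appears in~\cite{BJ}.

\begin{lemma}[Monotone labellings]\label{mono}
Let $U$ and $U'$ be disjoint vertex sets in a rooted tree, on each of which the depth is constant modulo $4$. Suppose that $f$ is increasing on $U$ and decreasing on $U'$. Then the values $f(u)-f(u')$, over the edges $uu'$ with $u\in U$ and $u'\in U'$, are distinct.
\end{lemma}

\begin{proof}
Either all these edges have their parent end in $U$, or all have it in $U'$. List them in the order of their child ends. Along the list $f(u)$ does not decrease, $f(u')$ does not increase, and at least one of them changes at each step.
\end{proof}

Call a vertex set $S$ in a forest \emph{closed} if no path of length $2$ or $3$ has its ends in $S$ and its interior outside $S$.

\begin{lemma}[Separators]\label{sep}
Let $F$ be a forest, let $R\subseteq V(F)$ and let $K\ge1$. There is a closed set $S\supseteq R$ with $|S|\le3(|R|+|F|/K)$ such that each component of $F-S$ has at most $K$ vertices.
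\end{lemma}

\begin{proof}
Root each component. Repeatedly select a deepest vertex whose subtree has more than $K$ vertices, and delete this subtree. Let $S$ consist of $R$ and the at most $|F|/K$ selected vertices. While there is a path showing that $S$ is not closed, add its interior to $S$. Each such step adds at most two vertices and reduces the number of components of $F[S]$.
\end{proof}

\subsection{Probabilistic and algebraic tools}

We use Hoeffding's inequality~\cite{Hoef}: a sum of $n$ independent variables in $[0,b]$ differs from its mean by more than $t$ with probability at most $2e^{-2t^2/(nb^2)}$. We also use Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[\cite{Kahn}]\label{kahn}
Let $\gamma\ll\nu,1/k$. Let $\mathcal H$ be a hypergraph whose edges have size at most $k$ and carry non-negative weights. Suppose that the edges containing any one vertex have total weight at most $1$, and those containing any two given vertices have total weight at most $\gamma$. If $w$ is the sum of all the weights, then $\mathcal H$ has a matching of size at least $w-\nu|V(\mathcal H)|$.
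\end{theorem}

The next lemma is a standard consequence of Weil's bound~\cite[Theorem 5.41]{LN}. The use of such estimates to control differences goes back to Wilson~\cite{Wilson}.

\begin{lemma}\label{weil}
Let $M\equiv1\pmod E$ be prime, and let $H$ be the subgroup of index $E$ in $\Z_M^*$. For $k\le3$, distinct $a_1,\dots,a_k\in\Z_M$ and cosets $C_1,\dots,C_k$ of $H$, there are $M/E^k+O(\sqrt M)$ elements $y$ with $y-a_i\in C_i$ for each $i$.
\end{lemma}

\section{The labelling in Case A}\label{secA}

In this section we prove Lemma~\ref{lemA}. We may assume that $\lambda$ is small and that $X$ contains at least $\lambda m/2$ supports. Fix a prime $Q\ge20/\lambda$, depending only on $\lambda$, and take
\[
1/m\ll\nu\ll1/K\ll1/N\ll\omega,1/M\ll1/E\ll\eta\ll\delta\ll1/Q,
\]
where $M\equiv1\pmod{2E}$ is prime. Let $P=MQ$.

\subsection{Using the largest colours}\label{corner}

By Lemma~\ref{sep}, there is a closed set $R$ with $|R|\le7/\delta$ such that each component of $T-R$ has at most $\delta m/2$ vertices. Group these components into at most $3/\delta$ sets of at most $\delta m$ vertices. One such set, $U$ say, contains at least $\lambda\delta m/7$ supports in $X$.

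By the pigeonhole principle, there are $r\in R$ and a set $A\subseteq U\cap X$ of at least $3\delta^3m$ supports such that, with $T$ rooted at $r$, one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every vertex of $A$ is a child of $r$.
\item Every vertex of $A$ has depth $2$ and has no neighbour in $R$.
\item Every vertex of $A$ has distance at least $3$ from $R$, and the depth is constant modulo $4$ on $A$.
\end{enumerate}
Discard the at most $2|R|$ vertices of $A$ which have a leaf neighbour in $R$ or a grandchild in $R$. Applying Lemma~\ref{sep} to $T-U$, take a set $S\supseteq R$, closed in $T-U$, such that $|S|\le4m/K$ and each component of $T-U-S$ has at most $K$ vertices.

Suppose that the vertices of $A$ have $k$ different parents, and let $s=\lceil k/2\rceil$. Let $g_1\prec\dots\prec g_s$ be the $s$ parents with the most children in $A$, and let $p_1\prec\dots\prec p_h$ be these children. Then $h\ge\delta^3m$. Let $h_i$ be the number of the $p_j$ whose parent is among $g_1,\dots,g_i$. Choose $q_1\succ\dots\succ q_{s-1}$ in $A\setminus\{p_1,\dots,p_h\}$, and a leaf $q_i'$ adjacent to each $q_i$. Set
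\[
f(p_j)=2j-2,\qquad f(g_i)=2m+1-2i,\qquad f(q_i)=2m-2i,\qquad f(q_i')=2h_i-1.
\]
The edges from $g_1$ to the $p_j$, then $q_1q_1'$, then the edges from $g_2$ to the $p_j$, and so on, use the $h+s-1$ largest colours in turn.

In (i) we have $s=1$ and $r=g_1$. In (ii) set $f(r)=2(h+s-1)$, so that the edges $rg_i$ use the next $s$ colours. In (iii) let $f(r)$ be whichever of $2h-1$ and $2h$ has the correct parity.

Let $D=(2-O(\delta))m$ be the largest unused colour. The \emph{window} is $[2h,2m-1]$ in (i), and $[f(r),f(r)+D]$ otherwise. In each case it has length $D$, the label $f(r)$ is at one end, no used label is in its interior, and the labels $f(p_j)$ lie below it. The \emph{position} of a label $x$ in the window is $|x-f(r)|$. We write $\phi(v)$ for the position of $f(v)$.

\medskip\noindent\textbf{Labelling $S$.}
Let $\sigma=2P|S|$. For $0\le j\le3$, give the vertices of $S\setminus\{r\}$ with depth $j$ modulo $4$ positions that are multiples of $P$ in $[10^{j+1}\sigma,(10^{j+1}+1)\sigma]$. Do this so that, within each of these four sets, $f$ is increasing on $X$ and decreasing on $Y$. Different pairs among these sets and $\{r\}$ give colours in disjoint intervals. By Lemma~\ref{mono}, the edges within $S$ therefore have distinct colours. These colours, and all positions in $S$, are multiples of $P$ which are at most $\eta D/(4N)$.

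\medskip\noindent\textbf{Labelling the rest of $U$.}
Call the five subsets of $S$ above, and the sets $\{p_j\}$, $\{g_i\}$ and $\{q_i\}$, the \emph{outer types}. The labels of each outer type are all within $O(\delta m)$ of $0$ (a \emph{low} type) or of $2m$ (a \emph{high} type). Each is increasing if it lies in $X$, and decreasing if it lies in $Y$. By (i)--(iii) and since $R$ is closed, we have already considered every edge with two labelled ends.

Call the unlabelled vertices of $U$ \emph{middle} vertices. A middle vertex has neighbours in at most one low type and at most one high type, for the following reasons. It has at most one neighbour in $S$, as any such neighbour is in $R$. It cannot be adjacent to both some $g_i$ and some $q_j$, by parity. Finally, if it is adjacent to some $p_j$ then it is a child of $p_j$, and so it has no neighbour in $R$.

The \emph{type} of a middle vertex records its depth modulo $4$ and the outer types in which it has neighbours. For each such type $\tau$, choose $z_\tau\in(0.22,0.28)$ if $\tau\subseteq X$, and $z_\tau\in(0.62,0.68)$ if $\tau\subseteq Y$. Choose them, independently of $\delta$, so that the numbers
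\[
z_\tau,\qquad 1-z_\tau,\qquad z_{\tau'}-z_\tau\quad(\tau\subseteq X,\ \tau'\subseteq Y)
\]
are all distinct. Let $B\subseteq[0.22,0.78]$ be the set of these numbers.

Label each type $\tau$ within $[z_\tau D,z_\tau D+2\delta m+2]$, increasingly in $X$ and decreasingly in $Y$. Edges at middle vertices that join different pairs of types have colours near different elements of $\{bD:b\in B\}$. Hence the labelling of $U\cup S$ is rainbow, by Lemma~\ref{mono}. Moreover, for an absolute constant $C\ge1$, the position of each middle vertex and the colour of each edge at it have the form $(b\pm C\delta)D$ with $b\in B$.

\subsection{Labelling almost all of the tree}

Let $\Theta$ be the set of multiples $t$ of $1/N$ in $[0,1]$ such that
\begin{itemize}
\item $t$ has distance at least $2\omega$ from $0$, $1/2$ and $1$, and
\item none of $t$, $1-t$ and $|1-2t|$ is within $2C\delta$ of $B$.
\end{itemize}
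Then $\theta:=|\Theta|/N$ satisfies $1-O(\delta)\le\theta\le1-2\delta$. Also, $\Theta$ contains every multiple of $1/N$ in $[2\omega,0.1]\cup[0.9,1-2\omega]$.

For each support in $X\setminus(U\cup S)$ which has a leaf neighbour outside $S$, choose one such leaf. Set aside $O(\delta m)$ of the chosen leaves, so that exactly $n:=\lfloor(1-\eta)\theta D/2\rfloor$ vertices outside $U\cup S$ remain. At least $\lambda m/3$ chosen leaves remain, and we call them \emph{movable}.

The $n$ remaining vertices form components of order at most $K$, which we call \emph{pieces}. The vertex of a piece nearest to $r$ is its \emph{top}, and the parent of a top is in $S$. A vertex of a piece is \emph{special} if it has a child in $S$. There are at most $|S|$ special vertices. As $S$ is closed, each has only one neighbour in $S$, and it is neither a top nor a child of a top.

Let $a_Xn$, $a_Yn$ and $a_0n$ be the numbers of tops in $X$, tops in $Y$, and non-tops. The movable leaves and their parents show that $a_0\ge\lambda/3$. They also show that there are at most $(1-a_X-\lambda/3)n$ non-tops in $X$, and at most $(1-a_Y-\lambda/3)n$ in $Y$.

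Let $H$ be the subgroup of index $E$ in $\Z_M^*$, and note that $-1\in H$. As $1/E\ll\eta$, we can partition $\Z_M^*\setminus H$ into non-empty unions of cosets $J_X,J_Y,J_0$ such that
\[
\rho_i:=|J_i|/M\ge(1-\eta/2)a_i\qquad\text{for }i\in\{X,Y,0\}.
\]
Let $J=J_X\cup J_0$, and note that $\rho_0\ge\lambda/4$.

\medskip\noindent\textbf{A random plan.}
Independently for each piece, we choose a range and a residue modulo $P$ for the position of each vertex.
\begin{itemize}
\item Choose $t\in\Theta$ uniformly. The range of the top is $[tD,(t+1/N)D)$. Any other vertex has range $(t\pm\omega)D$ if it is in the same class as the top, and $(1-t\pm\omega)D$ otherwise.
\item Modulo $Q$, choose the residues independently. They are uniform on $\Z_Q\setminus\{0\}$ for non-tops in $Y$, and uniform on $\Z_Q$ for all other vertices.
\item Modulo $M$, the top has a uniform residue in $J_X$ or $J_Y$, according to its class. Now consider a non-top $v$ whose parent has residue $x$. Choose a uniform coset $C_1$ in $J_0$ if $v$ is special, and otherwise in $J_Y\cup J_0$ if $v\in X$ and in $J_X\cup J_0$ if $v\in Y$. Independently choose a uniform coset $C_2$ in $J_0$. Give $v$ a uniform residue $y$ subject to $y\in C_1$ and $y-x\in C_2$. Such residues exist by Lemma~\ref{weil}.
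\end{itemize}
The distribution modulo $M$ is invariant under multiplication by $H$. Therefore each residue is uniform on the union of cosets allowed for it. Similarly, the difference along each edge of a piece is uniform on $J_0\times\Z_Q$, a set which is closed under negation.

A \emph{planned position} for a vertex is one with the chosen range and residue, and the correct parity. A non-top has $\omega D/P+O(1)$ planned positions.

\begin{claim}\label{plan}
There is $\lambda'>0$, depending only on $\lambda$, and a plan with the following properties.
\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} At most $(1-\eta/3)D/(2NP)$ tops have any given value of $t$ and residue modulo $P$.
\item\label{P2} Give the tops any planned positions, and give the non-tops independent uniform planned positions. Then each label is used at most once in expectation by non-tops, and each colour is used at most once in expectation by edges at non-tops.
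\item\label{P3} For at least $(0.08-\eta/2)D/2$ vertices of pieces, the ranges force the edge to the parent to have colour greater than $0.92D$.
\item\label{P4} Let $\tau\in\{0.3,0.2,0.12,0.07,0.04\}$, and let $x,c,q$ be integers with $x\not\equiv0\pmod M$ and $q\not\equiv x\pmod Q$. Then there are at least $2\lambda'm$ movable leaves $\ell$, with parent $p$, for which the plan forces
\[
\phi(p)=(\tau\pm0.001)D,\qquad \phi(\ell)=(1-\tau\pm0.001)D,
\]
\[
\phi(p)\equiv q,\quad x+\phi(\ell)-\phi(p)\equiv0\pmod Q,
\]
\[
\phi(p)+c\in J,\quad x+\phi(\ell)-\phi(p)\in J\pmod M.
\]
\end{enumerate}
\end{claim}

\begin{proof}
Each quantity is a sum of independent contributions from the pieces. In \ref{P2}, we take the largest contribution over the planned positions of the top. Up to factors independent of $m$, the contributions are at most $1/m$ in \ref{P2} and at most $1$ elsewhere. Only $O(m)$ distinct quantities arise. By Hoeffding's inequality, it is enough to check that the expectations satisfy the bounds with room to spare.

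For \ref{P1}, the expectation for a residue in $J_X$ is $a_Xn/(\theta N\rho_XP)\le(1-\eta/2)D/(2NP)$. The same bound holds for $J_Y$.

For \ref{P2}, consider a colour $c$ and an edge of a piece. Fix the offset of the parent within its range. For each of the two signs of $1-2t$, at most $\omega N+O(1)$ values of $t$ put the position required for colour $c$ in the range of the child. This remains true if the parent is a top and its offset is left free. So the edge contributes at most
\[
\frac{2(\omega N+O(1))}{\theta N}\cdot\frac1{\rho_0P}\cdot\frac1{\omega D/P-O(1)}
\le\Big(1+\frac{\eta}{10}\Big)\frac{2}{\theta\rho_0D}.
\]
Summing over the $a_0n$ edges of pieces gives at most $1-\eta/3$.

In the same way, the non-special non-tops in $X$ contribute to a given label at most
\[
\Big(1+\frac\eta{10}\Big)\frac{2(1-a_X-\lambda/3)n}{\theta(\rho_Y+\rho_0)D}\le1-\frac\lambda3.
\]
For $Y$ there is an extra factor $Q/(Q-1)$, and the bound is $1-\lambda/4$. The special vertices and their edges to $S$ add $O(|S|P/(\omega D))\le\eta/10$ to any label or colour.

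For \ref{P3}, a top is counted if $t>0.92+\omega$, and a non-top is counted if $|1-2t|>0.92+3\omega$. Each event has probability at least $(0.08-10\omega)/\theta$. So the expectation is at least $(0.08-\eta/4)D/2$.

For \ref{P4}, ignore the special parents. The conditions on the ranges hold with probability at least $10^{-4}$. Independently, the conditions modulo $Q$ hold with probability at least $Q^{-2}$, as they ask for the non-zero residue $q-x$ at $\ell$.

Modulo $M$, the residue $u$ of $p$ is uniform on $J_X$ or on $J_Y\cup J_0$. Thus $u+c\in J$ and $u\ne x$ with probability at least $\rho_0/2$. This follows from Lemma~\ref{weil} if $c\not\equiv0$, and from $J=J_X\cup J_0$ if $c\equiv0$. Given such a $u$, the elements $0$, $u$ and $u-x$ are distinct. By Lemma~\ref{weil}, whichever cosets $C_1,C_2$ are chosen for $\ell$, its residue $y$ satisfies $x+y-u\in J$ with probability at least $\rho_0/2$. So we may take $\lambda'=10^{-7}\lambda^3Q^{-2}$.
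\end{proof}

Fix such a plan. We label the pieces in three steps.

\medskip\noindent\textbf{The tops.}
Consider the tops with a given value of $t$ and a given residue modulo $P$. List them in non-decreasing order of the positions of their parents. Assign to them the successive odd numbers with this residue, starting from $tD$. Place each top at the position of its parent plus its assigned number.

These positions increase strictly along the list. They are planned positions, by \ref{P1} and our bound on the positions in $S$. So the tops receive distinct labels, and the edges to their parents receive distinct colours. Modulo $M$, these colours lie in $J_X\cup J_Y$.

\medskip\noindent\textbf{Most of the other vertices.}
Planned positions of non-tops cannot clash with anything used so far. Indeed, the definition of $\Theta$ keeps their labels and colours away from those at middle vertices. Residues and parity separate their labels from those of $S$ and of the tops. The colours at non-tops, including those on edges to $S$, lie in $J_0$ modulo $M$, and so they differ from the colours within $S$ and from those on the edges joining tops to their parents.

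Form a hypergraph whose vertices are the pieces, the labels and the colours. Consider any way to give planned positions to the non-tops of a piece without repeating a label or colour. Add an edge consisting of the piece and the new labels and colours, and weight it by its probability in \ref{P2}. Edges have size at most $3K$, and each vertex has weight at most $1$.

In this paragraph, constants in $O(\cdot)$ may depend on all the parameters except $m$. No non-top has two labelled neighbours. Hence a repetition within a piece has probability $O(1/m)$, and each piece has weight $1-O(1/m)$. A piece and a label or colour have joint weight $O(1/m)$. Two prescribed values for different vertices or edges of a piece occur with probability $O(1/m^2)$, with one exception: the label of a vertex $v$ together with the colour from $v$ to a labelled neighbour $w$. In that case the two values determine $w$ up to two choices, and $w$ has at most $K$ unlabelled neighbours in pieces. So every pair has joint weight $O(1/m)$.

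By Theorem~\ref{kahn}, we can extend our rainbow labelling to all but at most $\nu m$ pieces, following the plan.

\medskip\noindent\textbf{The remaining pieces.}
Label the non-tops of these pieces greedily from the top down. Keep their planned ranges, but ignore their planned residues. If the parent of $v$ has residue $x\ne0$ modulo $M$, use Lemma~\ref{weil} to find $y\in H$ with $y-x\in H$, and give $v$ a position with residue $y$. All the new positions and colours lie in $H$ modulo $M$, so they can clash only with each other. There are at least $\omega D/M-2$ choices for $v$, of which $O(K\nu m)$ are forbidden. Thus this step succeeds.

\subsection{Finishing the labelling}

Only the $O(\delta m)$ leaves that we set aside are unlabelled, and their number equals the number of unused colours.

Let $Z$ be the set of odd labels in the window whose positions are divisible by $Q$ and lie in $J$ modulo $M$. No vertex of $S$ or of a piece has a label in $Z$. So at most $\delta m$ labels in $Z$ are used. Apart from possibly the far end of the window, they all belong to middle vertices.

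\medskip\noindent\textbf{Large colours.}
By \ref{P3}, at most $\eta m$ colours greater than $0.92D$ are unused. Let $c$ be one of them. The labels $f(p_j)+c$, for $1\le j\le h$, lie in the window and above all the middle labels. They form a progression with difference $2$, so at least $\rho_0h/Q-P>3\eta m$ of them lie in $Z$.

We can therefore choose a $p_j$, not chosen before, for which $f(p_j)+c$ is an unused label in $Z$. Move a leaf neighbour of $p_j$ to this label. This leaf was a middle vertex, so the move uses $c$ and releases a colour below $0.8D$. After doing this for each such $c$, every unused colour is at most $0.92D$.

\medskip\noindent\textbf{The other colours.}
Take an unlabelled leaf $\ell_0$ and an unused colour $c$. We label $\ell_0$ and use $c$ by moving five movable leaves.

Let $x_0$ be the position of the parent of $\ell_0$ if this is at most $D/2$, and minus that position otherwise. Note that $x_0\not\equiv0\pmod M$. Let
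\[
(\tau_1,\dots,\tau_5)=(0.3,\,0.2,\,0.12,\,0.07,\,0.04).
\]
Choose residues $\kappa_1,\dots,\kappa_5$ modulo $Q$ with $\kappa_5\equiv-c$, such that consecutive terms of $x_0,\kappa_1,\dots,\kappa_5$ differ modulo $Q$.

For $i=1,\dots,5$ in turn, apply \ref{P4} with $(\tau_i,x_{i-1},c,\kappa_i)$ to choose a movable leaf $\ell_i$ which is still in a planned position. Let $x_i$ be the position of its parent, and let $c_i=\phi(\ell_i)-x_i$ be the colour of its edge. Remove the label of $\ell_i$, and put $\ell_{i-1}$ at position $|x_{i-1}+c_i|$. Finally, put $\ell_5$ at position $x_5+c$.

The first new position lies in $[0.09D,0.91D]$. The next four are within $0.003D$ of $0.9D$, $0.96D$, $0.98D$ and $0.99D$ respectively. The last is at most $0.961D$, and so differs from the one before it. By \ref{P4}, and as $J=-J$, all six correspond to labels in $Z$.

Different candidates for $\ell_i$ have different values of $x_i$ and of $c_i$. Throughout the process, only $O(\delta m)$ labels in $Z$ are used, and only $O(\delta m)+K\nu m$ movable leaves are out of their planned positions. As $\delta,K\nu\ll\lambda'$, we can always choose $\ell_i$ so that the new labels are unused.

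The edge at $\ell_{i-1}$ now has colour $c_i$, and the edge at $\ell_5$ has colour $c$. So the labelling is still rainbow. Repeating this for each unlabelled leaf completes the proof of Lemma~\ref{lemA}.\qed

\section{The labelling in Case B}\label{secB}

In this section we prove Lemma~\ref{lemB}. Take $1/m\ll\lambda\ll1/L\ll1/K\ll\beta$.

\subsection{Absorbing pairs of colours}

A \emph{block} is a path of positive even length, or a star with a positive even number of leaves. The \emph{low} vertices of a path are its ends and every second vertex between them. The low vertex of a star is its centre. All other vertices of blocks are \emph{high}.

Given a sequence of disjoint blocks, label the low vertices in order, starting from $0$. Increase the label by $2$ between successive low vertices of a path, and by $1$ when passing to the next block.

\begin{lemma}\label{zig}
Let $\mathcal C$ be a set of colours which is a disjoint union of pairs $\{c,c+2\}$. Suppose that $|\mathcal C|$ is the total number of edges in the blocks. Then the high vertices can be given distinct labels, larger than all the low labels, so that the edges of the blocks have the colours in $\mathcal C$.
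\end{lemma}

\begin{proof}
List the edges as $e_1,e_2,\dots$, block by block and in order along each path. List $\mathcal C$ as $c_1>c_2>\cdots$. If the low end of $e_i$ has label $x_i$, give its high end the label $x_i+c_i$.

If $e_i$ and $e_{i+1}$ share their high end, then $i$ is odd. So $c_{i+1}=c_i-2$ and $x_{i+1}=x_i+2$, and the two definitions agree. Otherwise $x_{i+1}\le x_i+1$ and $c_{i+1}\le c_i-2$. Thus the high labels strictly decrease. The first is $c_1\le2m-1$, and the last exceeds the largest low label.
\end{proof}

Each path uses low labels of only one parity, which leaves the other parity free for the rest of the tree. We choose the free parities using the following lemma.

\begin{lemma}\label{pattern}
Split $[0,1]$ into $K$ equal intervals. Each interval can be assigned a parity so that the following holds. Let $I$ be an interval of length $10^{-7}$. Suppose we have at most four maps $\psi_i(y)=\pm y+a_i$ from $I$ into $[0,1]$, each with a prescribed parity. Suppose that $|a_i-a_j|\ge10^{-7}$ whenever $\psi_i$ and $\psi_j$ have the same sign and different parities. Then $I$ has a subinterval $I'$ of length $1/K$ such that each $\psi_i(I')$ meets only intervals with the parity of $\psi_i$.
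\end{lemma}

\begin{proof}
Assign the parities independently and uniformly. Rounding the $a_i$ and the ends of $I$ to multiples of $1/K$ leaves $O(K^5)$ cases. Fix one. Say a point $y\in I$ \emph{succeeds} if, for each $i$, all the intervals within $3/K$ of $\psi_i(y)$ have the parity of $\psi_i$.

We can greedily choose $\Omega(K)$ points, away from the ends of $I$, for which these requirements are consistent and involve disjoint sets of intervals. They succeed independently, each with probability at least $2^{-32}$. A successful point gives the required $I'$, so a union bound completes the proof.
\end{proof}

\subsection{Choosing the blocks}

Deleting the leaves of $T$ gives a tree with at least $\beta m-1$ edges, all of whose leaves are supports of $T$. Its edges therefore split into at most $2\lambda m$ paths whose interior vertices have degree $2$ in $T$. Cut these paths into as many edge-disjoint \emph{tracks} of length $2L+100$ as possible. The number $k$ of tracks satisfies $\beta m/(3L)\le k\le m/(2L)$. Let $W=2Lk\ge\beta m/2$.

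A track can supply a \emph{long} block of length $2L$, a \emph{short} block of length $2$, or one of each. We can prescribe the class containing the low vertices of each block, while keeping the blocks at distance at least $30$ from each other and from the ends of the track. The remaining subpaths of the track will be called \emph{connectors}.

Fix two leaves $\ell_1,\ell_2$, with neighbours $s_1,s_2$. At each support, take a largest even set of its leaves other than $\ell_1$ and $\ell_2$. If this set is non-empty, it gives a star block. Let $S$ be the set of all vertices other than $\ell_1$, $\ell_2$, the leaves of the star blocks and the interior vertices of the tracks. Then $|S|=O(m/L)$, and $S$ spans $O(\lambda Lm)$ edges.

Root $T$, and fix an end $v^*$ of a track which is not a support. Divide $S$ into at most nine \emph{types}. One type is $\{v^*\}$. The others are determined by the depth modulo $4$ and by whether the vertex is the centre of a star block. The $i$th type gets a \emph{zone} of length $10^{-7}W$, starting at $(0.5+2^i10^{-6})W$.

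Scale Lemma~\ref{pattern} to $[0,W]$. Call a label \emph{spare} if it is at most $0.99W$ and has the parity assigned to its interval.

We now build the sequence of blocks. Let $x$ denote the next low label. Its parity determines the class of the low vertices of the next block. Take a new track. If $x$ is spare, use a short block and then a long block from this track, and otherwise use only a long block.

When $x$ first enters the zone of a type of star centres, insert all the stars of that type. Use the order $\prec$ if the type lies in $X$, and the reverse order if it lies in $Y$. Whenever $x$ has the wrong parity for the next star, first insert a short block from a new track. Continue until every track has been used.

All but at most $\lambda m$ tracks supply a long block. So the last low label is $(1\pm0.01)W$, every star centre lies in its zone, and only $O(m/L)$ edges lie outside the blocks. A low label can be spare only if it belongs to a short block, a star, or one of $O(K)$ long blocks at the boundaries between intervals. Thus $O(m/L)$ spare labels are low.

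By Lemma~\ref{pattern}, each zone has $\Omega(W/K)$ spare labels of each parity. Label each remaining type of $S$ with unused spare labels in its zone, increasingly in $X$ and decreasingly in $Y$. The differences $2^i-2^j$ with $i>j$ are distinct. So, by Lemma~\ref{mono}, the edges within $S$ have distinct colours. These lie in $[10^{-6}W,10^{-3}W]$.

\subsection{Labelling the connectors}

If $m$ is odd, set aside one colour $c^*\equiv1\pmod4$ in $[0.1W,0.2W]$. Split the other colours into pairs $\{c,c+2\}$. An \emph{orphan} is an unused colour which is $c^*$ or whose partner is used. A colour is \emph{fresh} if neither it nor its partner is used. There are $O(\lambda Lm)$ orphans at present.

We will label the connectors, $\ell_1$ and $\ell_2$ with spare labels so that no orphan remains. Lemma~\ref{zig} then finishes the labelling, as the high labels exceed every spare label. Throughout, every orphan will lie in $[10^{-7}W,0.7W]$.

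Each move below chooses one integer $y$ from an interval of length at least $10^{-7}W$. The new labels have the form $\pm y+a$, up to an error of at most $2$, and satisfy the hypothesis of Lemma~\ref{pattern}. So there are $\Omega(W/K)$ choices of $y$ for which they are all spare. Only $O(m/L)$ choices give a used label, a repeated label, or a non-fresh colour where we ask for a fresh one. As $1/L\ll1/K,\beta$, each move is possible.

We label each connector from one end to the other. Let $x$ be the latest label on it, and let $v$ be the label of its far end.

\medskip\noindent\textbf{A $j$-move, for $j\in\{0,1,2\}$.}
Take $j$ orphans, named $c_1>c_2$ if $j=2$. If $x\le W/2$, give the next $j+1$ vertices the first $j+1$ of the labels
\[
y,\qquad y+c_1,\qquad y+c_1-c_2,\qquad\text{where }y\in[0.1W,0.2W].
\]
If $x>W/2$, use instead $y$, $y-c_1$, $y-c_1+c_2$, where $y\in[0.8W,0.9W]$. In both cases require that $|x-y|$ is fresh and at least $0.01W$.

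The new labels lie in $[0.1W,0.9W]$. The move uses $j$ orphans and creates one, which lies in $[0.009W,0.41W]$.

\medskip\noindent\textbf{A closing move.}
When two edges remain, give the last vertex a label $y\in[0.4W,0.6W]$ such that $|x-y|$ and $|v-y|$ are distinct, fresh and at least $0.01W$. This creates at most two orphans, each below $0.7W$.

\medskip
Keep for last a connector whose far end is $v^*$. On each other connector proceed as follows. While $e\ge3$ edges remain and there are $b$ orphans, make a $j$-move with $j=\min\{2,b,e-3\}$. Then make a closing move.

A move with $j=\min\{2,b\}$ changes $b$ to $\max\{1,b-1\}$. As a connector has at least $30$ edges, it receives at least eight such moves. At most one further $j$-move and the closing move follow. So a connector changes $b$ to at most $\max\{4,b-5\}$. There are at least $k$ connectors, and $\lambda\ll\beta/L^2$. Hence at most four orphans remain when we reach the last connector.

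On the last connector, make three moves with $j=\min\{2,b\}$, after which $b=1$. The number of unused colours has the parity of $b$. It also equals $e+2$ plus the even number of edges in blocks. So $e$ is odd, and we can make $1$-moves until $e=3$.

Now $x\in[0.1W,0.9W]$, and there is a single orphan $c\in[0.009W,0.41W]$. Choose $\varepsilon\in\{-1,1\}$ with $|v-\varepsilon c-x|\ge c$. Give the two remaining vertices of the connector the labels $y$ and $z=y+\varepsilon c$. Here we take $y\in[0.45W,0.55W]$ at distance at least $0.01W$ from both $x$ and $v-\varepsilon c$.

We ask that $|y-x|$ and $|z-v|$ are fresh. By the choice of $\varepsilon$, they lie in different pairs for all but $O(1)$ values of $y$. We use their two partners on the edges $s_1\ell_1$ and $s_2\ell_2$, by taking
\[
f(\ell_1)=f(s_1)-(y-x)\pm2,\qquad f(\ell_2)=f(s_2)+(z-v)\pm2.
\]
All four new labels lie in $[0.03W,0.97W]$. As $s_2$ and $v^*$ have different types, $10^{-6}W\le|f(s_2)-v|\le10^{-3}W$. So the three labels that increase with $y$ are pairwise more than $10^{-7}W$ apart, and Lemma~\ref{pattern} applies.

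After this move no orphan remains. This completes the proof of Lemma~\ref{lemB}.\qed

\section{The labelling in Case C}\label{secC}

In this section we prove Lemma~\ref{lemC}.

\subsection{Labelling stars using walks}

Consider a walk in $\Z^2$ which starts at $(0,0)$ and has at most $m$ steps. Start with the lists of all even labels and all colours. Each step takes and deletes one entry from each list, as follows.
\begin{center}
\begin{tabular}{l|llll}
step & north & south & east & west\\\hline
label & smallest & largest & largest & smallest\\
colour & largest & smallest & largest & smallest
\end{tabular}
\end{center}

\begin{lemma}\label{walk}
Suppose a step takes the label $x$ and the colour $c$. If the step lies on the vertical line with coordinate $i$, then $x+c=2m-1-2i$. If it lies on the horizontal line with coordinate $j$, then $x-c=2j-1$.
\end{lemma}

\begin{proof}
Let $x_1,x_2$ and $c_1,c_2$ be the smallest and largest remaining labels and colours when the walk is at $(i,j)$. By induction, $x_1+c_2=x_2+c_1=2m-1-2i$ and $x_1-c_1=x_2-c_2=2j-1$.
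\end{proof}

So we can represent a vertical line $i$ by a vertex with label $2m-1-2i$, and a horizontal line $j\ge1$ by a vertex with label $2j-1$. Each step on the line then provides a label and a colour for a neighbour of that vertex.

\subsection{Hubs, owners and types}

Let $Q$ be a large odd absolute constant, specified below. Let $L=10^4Q$ and $\beta\ll1/L$. We may assume that $X$ contains at least half of the leaves. Root $T$ at a non-leaf in $Y$.

For each non-leaf in $X$ all of whose children are leaves, select one child. The \emph{hubs} are the selected leaves and the non-leaves in $Y$. The \emph{core} is the subtree formed by the hubs and the non-leaves in $X$, and it has at most $2\beta m$ vertices. Each core vertex in $X$ has a hub as its parent and a hub among its children. For a hub $b$, let $\ell(b)$ be its number of leaf neighbours. Then $\sum_b\ell(b)\ge m/3$.

Call a hub $b$ \emph{rich} if $\ell(b)\ge L$, and \emph{poor} otherwise. Suppose there are $r$ rich hubs. The $\lceil r/2\rceil$ with the most leaves are \emph{columns}, and the others are \emph{rows}. A column $b$ is a \emph{host} if $\ell(b)$ is at least $L^2$ times its degree in the core. As $\beta\ll1/L$, the hosts have at least $m/8$ leaves in total.

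Each core vertex $a\in X$ gets an \emph{owner}. This is its parent if that is a host. Otherwise it is a child which is a host if there is one, and any child which is a hub if there is not. Thus a hub that is not a host owns at most one vertex, namely its parent. Also, a vertex adjacent to a host is owned by a host.

Since the core is a tree, we can give its vertices signs $+$ and $-$ so that the following holds. The ends of a core edge have the same sign exactly when one of them is a poor hub which owns the other.

Fix a column $b_1$, which forms a \emph{type} by itself. The type of any other hub records its depth modulo $4$, its sign, and whether it is a host, another column, a row or poor. The type of a core vertex in $X$ records the type of its owner, and whether the owner is its parent or its child. On each type the sign and the depth modulo $4$ are constant. We will make $f$ increasing on each positive type and decreasing on each negative type.

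For each type $\tau$ of poor hubs, let $\tau'$ be the (possibly empty) type of the vertices they own. There are at most five types of hosts. Fix one, $\theta$ say, whose members have at least $m/40$ leaves in total.

Let $t$ be an absolute bound on the number of types, and let $Q=10^{6(t+1)}+1$. Set $\rho_{\{b_1\}}=0$. To the other types of rich hubs, and to the types in $X$, assign distinct numbers $\rho_\tau\in\{10^6,10^{12},\dots,10^{6t}\}$. Write $x\approx y$ if $x-y$ is within $100$ of a multiple of $Q$. We will use the following property.
\begin{enumerate}[label=($*$)]
\item\label{gen} Any non-trivial integer combination of $10^6,\dots,10^{6t}$, with coefficients at most $100$ in absolute value, has distance more than $10^5$ from every multiple of $Q$.
\end{enumerate}

\subsection{Labelling the core}

List the rich hubs as $b_1,\dots,b_r$, with columns at the odd indices and rows at the even indices. Arrange the columns of a negative type in the order $\prec$, and those of a positive type in the reverse order. For rows do the opposite.

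Set $p_0=p_1=0$. Choose integers $p_2,\dots,p_{r+1}$ in turn so that
\[
g_s:=p_{s+1}-p_{s-1}=\ell(b_s)/100\pm Q\qquad(1\le s\le r).
\]
We also require $2p_s\equiv\rho_\tau\pmod Q$ when $b_s$ has type $\tau$, and $p_{r+1}\equiv0\pmod Q$.

The \emph{staircase} starts at $(0,0)$ and goes $g_1$ steps north, $g_2$ steps east, $g_3$ steps north, and so on. Its $s$th segment lies on the line with coordinate $p_s$. Label $b_s$ to represent this line. Then $f$ has the required direction on each type of rich hubs. The staircase has $n=p_r+p_{r+1}$ steps, and $m/400\le n\le m/90$.

Our walk traverses the staircase nine times, alternately forwards and backwards. Later we will add some detours to the ninth pass. Forward steps take the largest colours, and backward steps take the smallest. So the first eight passes take exactly the colours below $8n$ and those above $2m-8n$.

Write $\kappa(v)=f(v)$ if $v$ is a row, and $\kappa(v)=2m-f(v)$ for any other vertex. In the first pass, the step east from $(i,j)$ takes a label with $\kappa=2+2i$. In the second pass, the step south from $(i,j)$ takes a label with $\kappa=2+2(n-j)$. We place the core vertices in $X$, and the leaves of the poor hubs, on distinct steps of these two kinds. We always stay at least ten steps from the ends of a segment.

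\medskip\noindent\textbf{Vertices with a rich owner.}
Suppose $a$ has type $\alpha$ and a rich owner $b$. Give $a$ the label of a step on the segment of $b$ for which $\kappa(a)\equiv\rho_\alpha\pmod Q$. Use the first pass if $b$ is a row, and the second pass if $b$ is a column. By Lemma~\ref{walk}, the edge $ab$ has the colour of this step.

One such step occurs among any $Q$ consecutive steps. So there is room to use only the first half of each segment, and to order the vertices of one type on a segment as we like.

On later columns these labels are larger, while the columns have smaller labels. On later rows these labels are smaller, while the rows have larger labels. As $a$ and $b$ have opposite signs, $f$ can be given the required direction on $\alpha$.

\medskip\noindent\textbf{Poor hubs.}
In the second pass, cut the unused halves of the segments of the hosts of type $\theta$ into runs of $LQ$ steps. There are $\Omega(m/(LQ))\ge2\beta m$ runs, so each poor hub can be given its own.

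Let $b$ be a poor hub of type $\tau$, whose run belongs to the host $b'$. The \emph{star} of $b$ joins it to its leaves and to the vertex it owns, if there is one. Suppose that this star has $d$ edges, so that $d\le L$. Choose $\max\{d,1\}$ steps in the run whose values of $\kappa$ form a progression $\kappa_1<\dots<\kappa_*$, with difference $2Q$ and with $\kappa_1\equiv\rho_{\tau'}\pmod Q$. Set
\begin{equation}\label{poor}
\kappa(b)=\kappa_1+\kappa_*-\kappa(b')\approx2\rho_{\tau'}-\rho_\theta.
\end{equation}
If $d\ge1$, give the labels of the chosen steps to the other vertices of the star. The steps have colours $\kappa_i-\kappa(b')$, and the edges of the star have colours $\kappa(b)-\kappa_i$. As the progression is symmetric, these two sets are equal.

Along the second pass, $\kappa_1$ and $\kappa_*$ increase and $\kappa(b')$ does not increase. So the labels of the poor hubs and of the vertices they own both decrease. The types $\tau$ and $\tau'$ have the same sign. Hence we can assign the runs so that $f$ has the required direction on both.

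\medskip
We will need to adjust this labelling. An \emph{adjustment} increases some of $p_2,\dots,p_{r+1}$ by $1$, keeps the labels in $X$ fixed, and recomputes the labels of the hubs by the same formulas. Each hub moves by at most $2$. Each labelled vertex in $X$ stays on a step of the same segment and pass, so everything said above about monotonicity and colours of steps remains true. After an adjustment, $n$ and $g_s$ refer to the new staircase.

\begin{claim}\label{core}
After any adjustment, the labelling of the core and the poor stars is rainbow. Each of its colours is taken by a step in the first eight passes. The number $e_s$ of these steps that lie on the segment of $b_s$ does not depend on the adjustment.
\end{claim}

\begin{proof}
The labels in $X$ come from distinct steps. Rows and core vertices in $X$ have $0<\kappa\le2n+2$, and every hub has $0<\kappa\le4n+4$. So the labels of rows differ from those of other hubs. Among the other hubs, different types are separated by \ref{gen} and \eqref{poor}. Within a type, $f$ is strictly monotone. Thus $f$ is injective.

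Let $\alpha$ denote a type in $X$, and $\tau$ a type of hubs. Group the labelled edges according to their types, as follows, where $c$ denotes the colour.
\begin{center}
\begin{tabular}{ll}
core edges from $\alpha$ to a row type $\tau$: & $2m-c\approx\rho_\alpha+\rho_\tau$,\\
core edges from $\alpha$ to a column type $\tau$: & $\pm c\approx\rho_\alpha-\rho_\tau$,\\
core edges from $\alpha\ne\tau'$ to a poor type $\tau$: & $\pm c\approx\rho_\alpha-2\rho_{\tau'}+\rho_\theta$,\\
edges in the stars of a poor type $\tau$: & $c\approx\rho_{\tau'}-\rho_\theta$.
\end{tabular}
\end{center}
An edge between $\tau'$ and $\tau$ has ends of the same sign, and so lies in a star. Hence every labelled edge has been listed. Colours in the first line exceed $2m-8n$, and all the others are below $8n$. So they are all taken in the first eight passes.

There is no edge between $\tau'$ and $\theta$, since a vertex adjacent to a host is owned by a host. Therefore the combinations on the right, for the non-empty groups, are non-trivial and distinct up to sign. By \ref{gen}, different groups share no colour.

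In a group from the first three lines, the two types have opposite signs. So the signed differences are distinct, by Lemma~\ref{mono}. They cannot include both $c$ and $-c$, by \ref{gen} in the second and third lines, and because rows have small labels in the first. In a group from the last line, the colours are those of distinct steps. So the labelling is rainbow.

Finally, number the forward steps from $0$, and likewise the backward steps. The steps numbered $z$ take the colours $2m-1-2z$ and $2z+1$ respectively. In the first eight passes, the walk turns or reverses only at numbers $z=an\pm(p_s+p_{s+1})$ with $0\le a\le4$. For these, $2z\approx\xi$, where $\xi$ is a combination of the $\rho_\tau$ of rich types with coefficients at most $10$ in absolute value.

Every combination in the table involves a type in $X$. So, by \ref{gen}, each used colour is more than $10^4$ steps from all these turning points. An adjustment moves each turning point by at most $10$ steps and changes each colour by at most $2$. Therefore no used colour moves to a different segment.
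\end{proof}

\subsection{Adding the leaves}

Decide in turn whether to increase $p_2,\dots,p_{r+1}$, so that
\[
g_s\equiv\ell(b_s)+e_s\pmod2\qquad\text{for each }1\le s\le r.
\]
By Claim~\ref{core}, the numbers $e_s$ are unaffected. As $9g_s\le\ell(b_s)$, the number $(\ell(b_s)+e_s-9g_s)/2$ is a non-negative integer. Insert this many detours into the segment of $b_s$ in the ninth pass. A detour is a step forward and a step back along the same line.

The total number of steps is now the number of edges already labelled plus $\sum_s\ell(b_s)$, which is at most $m$. The line of $b_s$ carries exactly $\ell(b_s)$ steps whose colours are unused. Their labels are also unused, since every labelled vertex in $X$ sits on a step whose colour is used. Give these labels to the leaves of $b_s$. By Lemma~\ref{walk}, the labelling is still rainbow, and it uses exactly the colours taken by the walk.

It remains to label the leaves in $Y$ which are not hubs. Their number equals the number of unused colours, and all these colours lie between $8n$ and $2m-10n$. Their parents have labels in $[2m-2n-2,2m-2]$.

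List these leaves in non-increasing order of the labels of their parents, and assign the unused colours to them in increasing order. A leaf with parent $a$ and colour $c$ gets the label $f(a)-c$. These labels are odd and strictly decreasing, and lie in $[8n-2,2m-8n]$. Every hub has label at most $2n+2$ or at least $2m-4n-4$. So the labelling is odd graceful, which proves Lemma~\ref{lemC}.\qed

\section{Concluding remarks}

We have not tried to compute $m_0$, and the value given by the proof is very large. Conjecture~\ref{conj} remains open for the finitely many smaller trees not covered by earlier work.

All three of our constructions use edges whose odd end has the larger label, as well as edges whose even end does. It would be interesting to know whether this is necessary. That is, does every large tree have an odd graceful labelling in which the odd end of each edge has the larger label? For trees in which nearly all the vertices lie in one class, such a labelling has much less freedom than those constructed here.

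\end{document}
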